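\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}
\newtheorem{COR}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{The Classification of Germs of Exceptional CDQL Webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A CDQL web consists of $k$ pencils of lines and one non-linear foliation. Pereira and Pirio classified the exceptional ones under the hypothesis that the web is defined on a compact complex surface. We remove this hypothesis. Every germ of exceptional CDQL web extends to the projective plane, or is lifted from a complex torus, or is one of three trigonometric $5$-webs. We also show that new phenomena appear when the pencils are replaced by other algebraic webs: the Hesse pencil and a net of plane quartics give a two-parameter family of exceptional $5$-webs.
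\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Planar webs of maximal rank}
A germ of $k$-web $\F_1\boxtimes\cdots\boxtimes\F_k$ on $(\C^2,0)$ is formed by $k$ regular, pairwise transverse holomorphic foliations. An \emph{abelian relation} is an identity $\eta_1+\cdots+\eta_k=0$ between closed $1$-forms, with $\eta_i$ vanishing on the leaves of $\F_i$. These relations form a vector space, whose dimension, the \emph{rank}, is at most $\binom{k-1}2$ by a theorem of Bol. The web $\W_C$ dual to a reduced plane curve $C$ of degree $k$ attains this bound. A web which attains it and is not equivalent to any $\W_C$ is called \emph{exceptional}. By Lie's theorem there is none for $k\le4$, and for $k\ge5$ their classification is open. We refer to \cite{BB,Inv} for this material.

\subsection{CDQL webs}
Let $\cP=\{p_1,\dots,p_k\}\subset\PP^2$, let $\cL_i$ be the pencil of lines through $p_i$, and put $\W(\cP)=\cL_1\boxtimes\cdots\boxtimes\cL_k$. A \emph{germ of CDQL web} (completely decomposable quasi-linear) is a germ of the form $\W(\cP)\boxtimes\F$, with $\F$ a germ of non-linear foliation. It is exceptional exactly when $k\ge4$ and its rank is maximal \cite[Proposition 2.1]{PP}.

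Pereira and Pirio \cite[Theorems 2 and 3]{PP} proved the following two results.
\begin{enumerate}
\item[(P)] If $\F$ is a global foliation of $\PP^2$, an exceptional CDQL web is projectively equivalent to a member of the four families $\cA^j_I,\cA^j_{II},\cA^j_{III},\cA^j_{IV}$, or to one of the thirteen webs $\cA_5^a$, $\cA_5^b$, $\cA_5^c$, $\cA_5^d$, $\cA_6^a$, $\cA_6^b$, $\cA_7$, $\mathcal B_5,\dots,\mathcal B_8$, $\cH_5$, $\cH_{10}$.
\item[(T)] An exceptional CDQL web on a complex torus is isogenous to one of $\cE_\tau$ ($\operatorname{Im}\tau>0$), $\cE_5$, $\cE_6$, $\cE_7$.
\end{enumerate}
All these webs are exceptional, and their equations are in the introduction of \cite{PP}. The ones we need explicitly are recalled in Lemma \ref{L:sing}.

Both proofs rely on compactness. For germs, the closest result is due to Pirio and Tr\'epreau \cite{PT}. They determined the exceptional webs $[dx\,dy\,(dx^2-dy^2)]\boxtimes[du]$ with $u=v(x)+w(y)$, and found the $\cE_\tau$ and five limit webs. Three of the limit webs are transcendental:
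\begin{equation}\label{E:trig}
[dx\,dy\,(dx^2-dy^2)]\boxtimes[du],\qquad u=e^x+e^y,\quad \cos x+\cos y,\quad \tan x\tan y .
\end{equation}
The abelian relations involving $u$ come from $\log u,u,u^2$ in the first two cases, and from $\log u,\log(1\pm u)$ in the third.

\subsection{Classification of germs}
Our main result makes no assumption on $k$, on $\cP$, or on the germ $\F$.

\begin{THM}\label{T:main}
Up to a projective transformation, the germs of exceptional CDQL webs are exactly the germs of
\begin{enumerate}
\item the four families and the thirteen sporadic webs in {\rm(P)};
\item the lifts to $\C^2$ of the webs in {\rm(T)};
\item the three webs \eqref{E:trig}.
\end{enumerate}
In particular, $\F$ is algebraic whenever the points of $\cP$ are not aligned.
\end{THM}

A web is \emph{hexagonal} if all its $3$-subwebs have rank one. Such a web is equivalent to some $\W(\cP)$ or to Bol's $5$-web $\mathcal B_5$, see \cite{BB,Inv}. So the theorem has an intrinsic form.

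\begin{COR}
If an exceptional $(k+1)$-web contains a hexagonal $k$-subweb not equivalent to $\mathcal B_5$, it is equivalent to one of the webs of Theorem \ref{T:main}. This covers all exceptional $5$-webs with a hexagonal $4$-subweb.
\end{COR}

\subsection{From local to global}
We use (P) and (T) and do not reprove them. Our task is to show that a germ outside \eqref{E:trig} is global. The first step holds for arbitrary webs and needs only two abelian relations.

\begin{THM}\label{T:cont}
Let $\F_1,\dots,\F_k$ be regular, everywhere pairwise transverse foliations on a connected complex surface $M$, and let $\F$ be a germ of a further foliation. Let
\begin{equation}\label{E:rel}
\theta=\omega_1+\cdots+\omega_k
\end{equation}
be an identity between germs of closed $\C^n$-valued $1$-forms, where $\theta$ vanishes on the leaves of $\F$ and $\omega_i$ on those of $\F_i$. If $n\ge2$ and the components of $\theta$ are linearly independent over $\C$, then $\F$ and the $\omega_i$ continue meromorphically along every path in $M$.
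\end{THM}

The proof is in the spirit of the classical continuation of functions with an addition theorem.

\subsection{Beyond pencils of lines}
One would like to replace $\W(\cP)$ by an arbitrary algebraic web $\W_C$. Mar\'in, Pereira and Pirio \cite{MPP} obtained exceptional webs $\W_C\boxtimes\F$ from curves $C$ with a one-parameter group of automorphisms. We do not classify the exceptional webs $\W_C\boxtimes\F$, but we show that $C$ need be neither a union of lines nor so symmetric. Let $\cH$ be the Hesse foliation, with first integral $(x^3+y^3+z^3)/xyz$, and let $X,Y,Z$ be the dual coordinates.

\begin{THM}\label{T:Hesse}
The general member $C$ of the net of quartics
\[
aX(Y^3-Z^3)+bY(Z^3-X^3)+cZ(X^3-Y^3)=0
\]
is smooth. For every smooth member, the $5$-web $\W_C\boxtimes\cH$ is exceptional. A given germ of web arises in this way, up to equivalence, from only finitely many $C$.
\end{THM}

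The web $\cH_5$ of \cite{PP} corresponds to the degenerate member $Z(X^3-Y^3)$. We have not found the full family in the literature.

\subsection{Plan of the paper}
Section \ref{S:cont} proves Theorem \ref{T:cont}. Section \ref{S:tang} describes the tangencies and singularities of the continued foliation. Section \ref{S:aligned} treats aligned points. Sections \ref{S:cross} and \ref{S:global} treat non-aligned points and complete the proof of Theorem \ref{T:main}. Theorem \ref{T:Hesse} is proved in Section \ref{S:Hesse}.

\section{Analytic continuation}\label{S:cont}

\begin{lemma}\label{L:one}
In the setting of Theorem \ref{T:cont}, if all the $\omega_j$ with $j\ne i$ extend meromorphically to a connected open set $B$, then so do $\omega_i$ and $\F$.
\end{lemma}
\begin{proof}
Let $X$ be a local non-vanishing vector field tangent to $\F_i$. The vector $\theta(X)=\sum_{j\ne i}\omega_j(X)$ is meromorphic on $B$. The quotient $f$ of its first two components does not depend on $X$, and is a non-constant first integral of $\F$. Hence $\F$ extends, and so do $\theta=\theta(X)\,df/X(f)$ and $\omega_i$.
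\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cont}]
Take coordinates centred at a point of $M$, and first integrals $t_j$ of the $\F_j$ whose differentials $h_j$ at $0$ have norm one.

There is $\epsilon\in(0,1)$ with the following property. For all positive numbers $r_1,\dots,r_k$, there is a unit vector $v$ such that $|h_j(v)|\ge\epsilon$ for all $j$, and any two of the numbers $R_j=r_j/|h_j(v)|$ differ by a factor at least $1+\epsilon$. Indeed, the excluded directions form finitely many discs and annuli in $\PP^1$, whose areas tend to $0$ with $\epsilon$, uniformly in the $r_j$.

Let $\rho>0$ be small. Consider any meromorphic germ of a relation \eqref{E:rel} at a point $a$ with $|a|<\rho$, and write $\omega_j=g_j(t_j)dt_j$. Let $r_j$ be the minimum of $\rho$ and of the radius of meromorphy of $g_j$ at $t_j(a)$. We claim that $r_j\ge\epsilon\rho$ for all $j$.

Suppose not. Choose $v$ as above and let $R_i$ be the least of the $R_j$. Then $r_i\le R_i<\rho$. On the disc
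\[
D=\{a+\zeta v:\ |\zeta|\le(1+\epsilon/2)R_i\}
\]
we have $dt_j/d\zeta=h_j(v)(1+O(\rho))$, with a uniform constant. So, if $\rho$ was chosen small enough, $t_j(D)$ lies in the open disc of radius $r_j$ about $t_j(a)$ for $j\neq i$. Moreover $t_i$ maps $D$ injectively onto a set containing a disc about $t_i(a)$ of radius larger than $r_i$. By Lemma \ref{L:one}, $\omega_i$ is meromorphic near $D$. Its poles are leaves of $\F_i$, which are transverse to $D$. Thus $g_i$ extends beyond its radius of meromorphy, and this contradiction proves the claim.

The radius of meromorphy of the relation is therefore locally bounded from below on $M$, independently of the germ. The theorem follows.
\end{proof}

\section{Tangencies and singularities}\label{S:tang}

\subsection{Notations}
Until the end of Section \ref{S:global}, $\W(\cP)\boxtimes\F$ is a germ of exceptional CDQL web, and $u$ is a local first integral of $\F$. Thus $k\ge4$. Since $\binom k2-\binom{k-1}2=k-1$, there is a relation \eqref{E:rel} with
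\[
n=k-1,\qquad \theta=d(F(u)),
\]
where $1$ and the components of $F$ are linearly independent. Let $\Delta$ be the union of the lines $\overline{p_ip_j}$ and $M=\PP^2\setminus\Delta$. By Theorem \ref{T:cont} the relation continues along all paths in $M$. Its continuations, and those of $\F$, are called \emph{branches}.

Given distinct points $q_1,\dots,q_k$ of a projective line, let $\widehat q_i$ be the barycenter of the $q_j$, $j\ne i$, in the affine line obtained by removing $q_i$. Applied to the directions of the pencils at each point of $M$, this defines a foliation $\widehat\cL_i$, as in \cite{PP}. If $p_i=(0:1:0)$ and the other points are $p_j=(x_j,y_j)\in\C^2$, its leaves are the solutions of
\begin{equation}\label{E:ric}
(k-1)\frac{dy}{dx}=\sum_{j\ne i}\frac{y-y_j}{x-x_j}.
\end{equation}

\subsection{A differential equation}
Lift the $p_i$ to vectors of $\C^3$, and functions on $\PP^2$ to homogeneous functions of degree $0$. Let $\partial_i$ be the derivative along $p_i$, and $\cD=\partial_1\cdots\partial_k$. For any function $g$ of one variable,
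\[
\cD(g(u))=\sum_{j=1}^kA_j\,g^{(j)}(u),\qquad A_k=\prod_i\partial_iu,\qquad
\frac{A_{k-1}}{A_k}=\sum_{i<j}\frac{\partial_i\partial_ju}{\partial_iu\,\partial_ju}.
\]
The following is an instance of Abel's elimination method; see \cite[\S4]{FP} for a general form.

\begin{lemma}\label{L:ode}
The quotients $A_j/A_k$ are meromorphic functions of $u$. The solutions of $\cD(g(u))=0$ are spanned by $1$ and the components of $F$.
\end{lemma}
\begin{proof}
The operator $\partial_i$ kills the first integrals of $\cL_i$, so $\cD(F(u))=0$. The Wronskian of $F',\dots,F^{(n)}$ is not identically zero, and Cramer's rule applies.
\end{proof}

\subsection{Tangencies}
The next lemma also follows from \cite[Theorem 1]{PP}.

\begin{lemma}\label{L:tang}
Over $M$, each component of the tangency locus of a branch of $\F$ with $\cL_i$ is a leaf of $\cL_i$ or of $\widehat\cL_i$.
\end{lemma}
\begin{proof}
Let $C$ be a component which is not a leaf of $\cL_i$, hence not a leaf of $\F$. Near a general point of $C$ write $\partial_iu=g^e$, with $g$ a reduced equation of $C$. Being a function of $u$, the quotient $A_{k-1}/A_k$ has no pole along $C$. Its polar part is $\frac eg\sum_{j\ne i}\partial_jg/\partial_ju$. So $\sum_{j\ne i}\partial_j/\partial_ju$ is tangent to $C$. Along $C$ the kernel of $du$ is the direction of $\cL_i$, so this vector has the direction of $\widehat\cL_i$.
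\end{proof}

\subsection{Singularities}
We use the following result \cite[Corollary 2]{PP}. If a regular $k$-web, $k\ge4$, and a singular foliation on $(\C^2,0)$ form a web of maximal rank, then the first non-zero jet of the foliation is a homogeneous polynomial times a constant form, or a homogeneous polynomial times $x\,dy-y\,dx$, or else the first non-zero jet of the $(k+1)$-web defines, up to a linear map, one of
\begin{align*}
\cA_I^k&=[dx^k-dy^k]\boxtimes[d(xy)],\\
\cA_{III}^{k-2}&=[dx\,dy\,(dx^{k-2}-dy^{k-2})]\boxtimes[d(xy)],\\
\cA_6^b&=[dx\,dy\,(dx^3+dy^3)]\boxtimes[d(x^3+y^3)]&&(k=5),\\
\cA_5^d&=[dx\,(dx^3+dy^3)]\boxtimes[d(x(x^3+y^3))]&&(k=4).
\end{align*}

\begin{lemma}\label{L:sing}
Let $s\in M$ be a singular point of a branch of $\F$, and let $q_i$ be the direction of $\cL_i$ at $s$. Then $s$ has one of the following types, in a suitable coordinate on the line of directions. The last column gives the tangent cone at $s$ of the tangency divisor of $\F$ and $\cL_i$.
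\begin{center}\small
\begin{tabular}{|c|c|l|l|}\hline
type&model&directions $q_i$&tangent cone\\ \hline
{\rm R}&radial&arbitrary&$q_i$\\
{\rm I}&$\cA_I^k$&$k$-th roots of $1$&$\widehat q_i$\\
{\rm III}&$\cA_{III}^{k-2}$&poles $0,\infty$; $(k-2)$-th roots of $1$&$q_i$ for poles, else $\widehat q_i$\\
{\rm B}&$\cA_6^b$&poles $0,\infty$; cube roots of $1$&$2\widehat q_i$ for poles, else $q_i+\widehat q_i$\\
{\rm D}&$\cA_5^d$&four, equianharmonic&$q_i+2\widehat q_i$\\ \hline
\end{tabular}
\end{center}
In types {\rm I, III, B} the map $q_i\mapsto\widehat q_i$ exchanges the poles and sends a root of unity to its opposite. In type {\rm D} the eight directions $q_i,\widehat q_i$ are distinct.
\end{lemma}
\begin{proof}
We first show that a direction $v$ belongs to $\{q_i,\widehat q_i\}$ for at most $k-2$ indices. Put $v=\infty$, and let $P$ be the monic polynomial whose roots are the finite $q_j$. For finite $q_i$, one has $\widehat q_i=\infty$ if and only if $P''(q_i)=0$. This holds for at most $k-2$ indices, and for at most $k-3$ if $\infty$ is one of the $q_j$.

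Let $\alpha$ be the first non-zero jet of a form defining $\F$. For all indices $i$ but at most one, $\alpha$ is not proportional to the constant form with kernel $q_i$, and their wedge product is the equation of the tangent cone. A common linear factor of the coefficients of $\alpha$ would thus give, by Lemma \ref{L:tang}, a direction lying in $\{q_i,\widehat q_i\}$ for $k-1$ indices. So there is no such factor. By the quoted result, $\alpha$ is radial or is one of the four models. The table is read off from their equations.
\end{proof}

\section{Aligned points}\label{S:aligned}

In this section $\cP$ lies on the line at infinity, so $M=\C^2$ and $\F$ is a global foliation of $\C^2$. Its direction is a non-constant meromorphic map $\sigma:\C^2\dashrightarrow\PP^1$. The directions $q_i$ and $\widehat q_i$ are constant. By Lemma \ref{L:tang}, the divisor $T_i=\sigma^*(q_i)$ is a locally finite union of lines with direction $q_i$ or $\widehat q_i$. For $i\ne j$, the set $T_i\cap T_j$ is the singular set $S$ of $\F$.

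\begin{prop}\label{P:aligned}
Either $\F$ is homogeneous about some point, or it is invariant under a lattice of $\C^2$, or the web is affinely equivalent to one of \eqref{E:trig}.
\end{prop}

\subsection{Foliations without singular points}
Suppose $S=\emptyset$. Picard's theorem on a general line shows that at least two $T_i$ are non-empty. Being pairwise disjoint, all the $T_i$ consist of lines with one common direction, say vertical. On any other vertical line $\sigma$ omits $k$ values, so it is constant. Hence we may take $u=y+g(x)$, with $g'$ meromorphic and non-constant on $\C$.

Define $P$ by $\cD(e^{tx+y})=P(t)e^{tx+y}$. It has simple roots $a_1,\dots,a_d$. Here $d=k-1$ if $[dx]$ is one of the pencils, and $d=k$ otherwise. The $A_j/A_k$ are functions of $x$ and also of $u$, so they are constant. Thus
\[
\cD(e^{\lambda u})=E(\lambda)P(g')e^{\lambda u}
\]
for a monic polynomial $E$ of degree $k$. The coefficient of $\lambda^{k-1}$ gives $g''=R(g')$, where $R=cP/P''$ and $c\ne0$. The zeros of $R$ are simple, and there are two more zeros than poles in $\C$. By uniqueness for differential equations $g'$ omits these zeros, so by Picard's theorem $R$ is a quadratic polynomial. After an affine change of coordinates and a rescaling of $u$,
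\[
u=y+\log\cosh x .
\]

By Lemma \ref{L:ode} and Theorem \ref{T:cont}, the solutions $u^je^{\lambda u}$ attached to the roots of $E$ have single-valued differentials on $\C^2$. So the non-zero roots are simple integers, and $0$ has multiplicity at most two. It is double only if $\cD u=0$, which forces $d=k-1$. Hence there are at least $d-1$ non-zero roots.

For such a root $\lambda$, the function $\cosh^\lambda x$ is a linear combination of the $e^{\lambda a_ix}$. So $\lambda>0$, and the $\lambda+1$ numbers $1-2j/\lambda$, $0\le j\le\lambda$, are among the $a_i$. Therefore the non-zero roots are $1,\dots,d-1$, and the $a_i$ are the numbers $1-2j/(d-1)$. The root $d-2\ge1$ shows that $d-2$ divides $d-1$. Thus $d=3$, $k=4$, and the web is
\[
[dx\,dy\,(dx^2-dy^2)]\boxtimes[d(e^{y+x}+e^{y-x})].
\]
This is the first web of \eqref{E:trig}, in the coordinates $y\pm x$.

\subsection{Two lemmas}
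Suppose from now on that $S\ne\emptyset$. Then each line of $T_i$ meets some $T_j$ with $j\ne i$. By Lemma \ref{L:sing}, the divisors $T_i$ are determined by $S$ and the types of its points. The choice of the poles is considered part of the type.

\begin{lemma}\label{L:unique}
The divisors $T_i$ determine $\F$.
\end{lemma}
\begin{proof}
By Nevanlinna's four-value theorem \cite{Nev}, if two distinct non-constant meromorphic functions on $\C$ share four values with multiplicities, then they omit two of these values. Apply this on a general line, which meets every $T_i$.
\end{proof}

Say that $Y\subset\C^2$ is \emph{stable} for two distinct directions $v,v'$ if $(s+\C v)\cap(s'+\C v')\subset Y$ for all $s,s'\in Y$. Intersection arguments of the kind below appear, for one web on a torus, in the last section of \cite{PP}.

\begin{lemma}\label{L:net}
Let $Y\ni0$ be discrete, and stable for each pair among $h$ directions. If $h\ge3$ then $Y$ is a group. If $h\ge4$ then $Y$ is $\{0\}$ or a lattice of $\C^2$.
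\end{lemma}
\begin{proof}
Let the first three directions be the kernels of $x,y,x-y$. Then $Y=\Lambda\times\Lambda$, and $(a,b)\in Y$ implies $(a-b,0)\in Y$. So $\Lambda$ is a group. A fourth direction $\ker(x-\lambda y)$ gives $\lambda\Lambda\subset\Lambda$, whence $|\lambda|\ge1$ if $\Lambda\ne0$. Permuting the directions, the same bound holds for all six values of the cross-ratio. Thus $|\lambda|=|1-\lambda|=1$, so $\lambda$ is not real and $\Lambda$ has rank two.
\end{proof}

\subsection{Proof of Proposition \ref{P:aligned}}
Suppose first that all singular points have the same type. The table provides pairwise distinct directions $v_1,\dots,v_k$ with $v_i$ in the $i$-th cone, and $S$ is stable for each pair of them. So $S$ is a point or a translate of a lattice. By Lemma \ref{L:unique}, $\F$ equals its homogeneous model in the first case and is periodic in the second.

Suppose now that at least two types occur. We distinguish four cases.

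\medskip\noindent\textbf{Case 1: the origin has type D.}
The other possible type is R. The set $S$ is stable for the $q_i$, so it is a group. The set $S_D$ of points of type D is stable for the $\widehat q_i$. Through another singular point passes a line of $T_1$ or $T_2$, with direction $q_1$ or $q_2$, which misses $0$. It meets the line $\C\widehat q_3$ in a non-zero point of $S_D$. So $S_D$ is a lattice. It preserves $S$ and the types, hence $\F$.

\medskip\noindent\textbf{Case 2: the origin has type B.}
The poles are the only $q_i$ for which $\widehat q_i$ is one of the $q_j$, so they are the same at all points. Take them as coordinate axes, and let $q_1,q_2,q_3$ be the cube roots of $1$. Let $S_+$ be the set of points of type R or B, and $S_-$ the set of points of type III or B. They are stable for $q_1,q_2,q_3$ and for $-q_1,-q_2,-q_3$ respectively. So they are groups, and so is the set $S_B=S_+\cap S_-$ of points of type B.

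By the table, every singular point on a horizontal or vertical line through a point of $S_B$ is in $S_B$. Therefore $S_B=\Lambda_1\times\Lambda_2$, with $\Lambda_2=q_i\Lambda_1$ for $i=1,2,3$. Through another singular point passes a line of $T_1\cup T_2\cup T_3$ which misses $0$, and it meets an axis in a non-zero point of $S_B$. So $\Lambda_1$ is non-zero and invariant under the cube roots of $1$, and $S_B$ is a lattice. It preserves $S_\pm$, hence the types, hence $\F$.

\medskip\noindent\textbf{Case 3: the directions are those of $x,y,x\pm y$, or of $x,y,x\pm y,x\pm iy$.}
The directions form two or three pairs $\{q_j,\widehat q_j\}$. Through each singular point passes one line in each direction, and the two lines of a pair belong to the two divisors of that pair. To the $j$-th pair attach a sign $\epsilon_j$ on $S$: it is $+$ if each of the two divisors has its own direction, and $-$ if they are exchanged. The signs determine the type, and $\epsilon_3=\epsilon_1\epsilon_2$ when $k=6$. The sign $\epsilon_j$ is constant along the lines of the $j$-th pair. The set $S$ is stable for any two directions from different pairs.

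Assume $0\in S$. Intersecting with the lines through $0$, we find discrete symmetric sets $\Lambda,\Lambda'$ with
\begin{gather*}
x(S)=y(S)=\Lambda,\qquad (x+y)(S)=(x-y)(S)=\Lambda',\\
S=\{(a,b):\ a\in\Lambda,\ a+b\in\Lambda'\}.
\end{gather*}
In the same way, $\epsilon_1$ is given by one function on $\Lambda$, evaluated at $x$ or at $y$, and $\epsilon_2$ by one function on $\Lambda'$, evaluated at $x+y$ or at $x-y$. For $a\in\Lambda$ and $c\in\Lambda'$, the point $(a,c-a)\in S$ shows that
\[
c-a\in\Lambda,\quad 2a-c\in\Lambda',\quad \epsilon_1(c-a)=\epsilon_1(a),\quad \epsilon_2(2a-c)=\epsilon_2(c).
\]
So $(\Lambda,\epsilon_1)$ is invariant under translation by $\Lambda'$, and $(\Lambda',\epsilon_2)$ under translation by $2\Lambda$. The group $\Gamma$ generated by $2\Lambda$ is non-zero and satisfies $\Gamma\subset\Lambda'\subset\Lambda$. It is thus discrete, and $\Gamma\times\Gamma$ preserves $\F$. If $\Gamma$ has rank two we are done. This is so when $k=6$, because then $(a,ia)\in S$ for $a\in\Lambda$.

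Otherwise $k=4$ and we may assume $\Gamma=2\Z$. Then $\Lambda=\Z$, and $\Lambda'$ is $\Z$ or $2\Z$. Passing if necessary to the coordinates $(x\pm y)/2$, we may assume $\Lambda=\Lambda'=\Z$. Now $\epsilon_1$ is constant. The sign $\epsilon_2$ is $2$-periodic, and it is not constant since two types occur. After a translation it is $+$ exactly on the even integers. The $T_i$ are then the divisors of the foliation
\[
\frac{dy}{dx}=\Big(\frac{\sin\pi y}{\sin\pi x}\Big)^{\epsilon_1},
\]
which has first integral $\tan\frac{\pi y}2/\tan\frac{\pi x}2$ or $\cos\pi x-\cos\pi y$. By Lemma \ref{L:unique} the web is affinely equivalent to one of the last two in \eqref{E:trig}.

\medskip\noindent\textbf{Case 4: all remaining situations.}
Here $k\ge5$, and only one non-radial type is compatible with the directions. Indeed, the directions of type I are concyclic and those of type III are not. In type III the poles are determined: for $k=5$ as in Case 2, and for $k\ge7$ because only one circle contains $k-2$ of the directions. Type III with $k=6$ belongs to Case 3.

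So type R occurs together with one type in which at least three cones are $\widehat q_i$. Among these indices choose $i\ne j$ with $q_i\ne\widehat q_j$. A line of $T_i$ with direction $q_i$ meets a line of $T_j$ with direction $\widehat q_j$, and their intersection has neither type. So this case does not occur. \qed

\section{Crossing the discriminant}\label{S:cross}

From now on $\cP$ is not aligned. Let $\ell=\{z=0\}$ be a line of $\Delta$ containing exactly the points $p_1,\dots,p_m$ of $\cP$, and put $r=k-m\ge1$. Let $N$ be a small bidisc centred at a point of $\ell$ which is smooth on $\Delta$. Fix a branch of \eqref{E:rel} on the universal covering of $N\setminus\ell$. For $j>m$ the pencil $\cL_j$ is transverse to $\ell$, so $\omega_j$ is single-valued and meromorphic on $N$.

We say that $\F$ \emph{crosses} $\ell$ if its slope is single-valued and meromorphic near some point of $\ell\cap N$. It is then meromorphic on $N$, by the Thullen--Levi extension theorem \cite{Siu}. We say that $\F$ is \emph{finitely ramified} if its slope is meromorphic near some point of $\ell\cap N$ after extracting a root of a local equation of $\ell$.

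\begin{prop}\label{P:cross}
If $m\le r$ then $\F$ crosses $\ell$.
\end{prop}

This follows from the next three lemmas. Let $K$ be the field of meromorphic functions on $N$, and $Q=\partial_1\cdots\partial_m$. In the chart $z=1$, the operator $Q$ has constant coefficients.

\subsection{Elimination}

\begin{lemma}\label{L:elim}
If $m<r$, the slope of $\F$ lies in $K$. If $m=r\ge3$, it is algebraic over $K$, so that $\F$ is finitely ramified.
\end{lemma}
\begin{proof}
In the chart $z=1$, the vector $G=Q(F(u))$ involves only the $\omega_j$ with $j>m$. So $G\in K^n$. At a general point, consider the functions $\xi(G)$, for $\xi\in(\C^n)^*$, which vanish to order at least $b$. Let $\Phi_b$ be the space of their Taylor terms of degree $b$. It is computed by linear algebra from the derivatives of $G$, so it is defined over $K$. Also $\sum_b\dim\Phi_b\le n=m+r-1$.

Normalize $u$ to vanish at the point, and let $0\le b\le r-1$. Since the Wronskian does not vanish, there is $\xi$ with $\xi(F)=\mathrm{const}+u^{m+b}+\cdots$. Then $\xi(G)$ is $u^b$ times a unit. Hence $(du)^b\in\Phi_b$.

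If $m<r$ then $n<1+2(r-1)$. So $\dim\Phi_b=1$ for some $1\le b\le r-1$, and the slope lies in $K$. If $m=r\ge3$ then $n<1+2+\cdots+r$. So for some $1\le b\le r-1$ the space $\Phi_b$ does not contain all binary forms of degree $b$. As these are spanned by $b$-th powers, the condition $(du)^b\in\Phi_b$ is a non-trivial algebraic equation over $K$ for the slope.
\end{proof}

\subsection{Four pencils}
We use Lie's theorem in the following form \cite{BB,Inv}. Let $\eta_1+\cdots+\eta_4=0$ be a $\C^3$-valued abelian relation of a $4$-web, whose three components are independent relations. Then there are a quartic in $\PP(\C^3)$ and a $\C^3$-valued rational $1$-form $\Xi$ on it, such that each map $[\eta_j]$ takes values in the quartic and $\eta_j=[\eta_j]^*\Xi$.

We also use Seidenberg's embedding theorem \cite[Theorem 1]{PPR}. A finitely generated differential extension of a countable differential field of meromorphic functions on a domain embeds, over that field, into the meromorphic functions on a subdomain.

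\begin{lemma}\label{L:Lie}
If $m=r=2$, the slope of $\F$ lies in $K$.
\end{lemma}
\begin{proof}
Suppose that the slope $\sigma$ is not in $K$. Let $K_0\subset K$ be a countable differential subfield over which the pencils, $\omega_3$ and $\omega_4$ are defined. Let $K_1$ be the differential field generated over $K_0$ by the coefficients of $\omega_1,\omega_2$.

The differential ring $K_1\otimes_{K_0}K_1$ is reduced, and $\sigma\otimes1-1\otimes\sigma\ne0$. Some minimal prime ideal misses this element, and minimal primes are differential. Apply Seidenberg's theorem to the fraction field of the quotient. We obtain a differential $K_0$-embedding of $K_1$ into meromorphic functions on a small open set, which moves $\sigma$. Denote it by a tilde.

The form $\widetilde\theta$ is closed and defines a foliation $\widetilde\F$ different from $\F$ and from the pencils. Moreover
\[
\theta-\widetilde\theta+(\widetilde\omega_1-\omega_1)+(\widetilde\omega_2-\omega_2)=0 .
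\]
This gives three independent relations of $\F\boxtimes\widetilde\F\boxtimes\cL_1\boxtimes\cL_2$. By Lie's theorem, the image of $[\theta]$ lies in an irreducible algebraic curve $D$, and $\theta=[\theta]^*\Xi_D$ for a rational form $\Xi_D$ on $D$. Both $D$ and $\Xi_D$ are determined by $\theta$.

Adjoin the coefficients of $D$ and $\Xi_D$ to $K_0$, and repeat the construction. The new embedding preserves the two properties just stated, so $[\widetilde\theta]$ takes values in $D$ and $\widetilde\theta=[\widetilde\theta]^*\Xi_D$. On the other hand the new quartic contains $D$, and its form restricts to $\Xi_D$ there. So Lie's theorem gives $-\widetilde\theta=[\widetilde\theta]^*\Xi_D$. Hence $\widetilde\theta=0$, a contradiction.
\end{proof}

\subsection{Absence of ramification}

\begin{lemma}\label{L:ram}
If $m\ge3$, $r\ge2$ and $\F$ is finitely ramified, then $\F$ crosses $\ell$.
\end{lemma}
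\begin{proof}
We work in homogeneous coordinates, and expand functions as Puiseux series in $z$ whose coefficients are homogeneous in $(x,y)$. Normalize $p_j$, for $j>m$, to have last coordinate $1$. With $(\beta)_r=\beta(\beta-1)\cdots(\beta-r+1)$,
\begin{equation}\label{E:lead}
\partial_{m+1}\cdots\partial_k\big(z^\beta f(x,y)\big)=(\beta)_r\,z^{\beta-r}f+\big(\text{terms in }z^{\beta-r+1},\dots,z^\beta\big).
\end{equation}
For $i\le m$, let $h_i(x,y)$ be a linear form killed by $\partial_i$. If $\mu\notin\Z$, the homogeneous functions of degree $\mu$ killed by a product of distinct $\partial_i$, $i\le m$, are the linear combinations of the corresponding $h_i^\mu$. Indeed they solve an ordinary differential equation in $t=y/x$, whose order is the number of factors.

On the ramified covering, near a general point over $\ell$, the foliation is regular. It is either transverse to the curve over $\ell$ or leaves it invariant. In each case we show that it has a first integral in which all exponents of $z$ are integers.

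\medskip\noindent\textbf{The transverse case.}
Take $u=t+\sum_{\nu>0}z^\nu\psi_\nu$. Moving the point, we may assume that $F$ is holomorphic there. Suppose $\alpha$ is the least non-integral exponent in $u$. The first term of $F(u)$ with non-integral exponent is $z^\alpha\psi_\alpha F'(t)$. From $\cD(F(u))=0$ and \eqref{E:lead} we get $Q(\psi_\alpha F'(t))=0$. This gives $n=m+r-1>m$ independent solutions of degree $-\alpha$, which is impossible.

\medskip\noindent\textbf{The invariant case.}
Fix a general vector $v\in\C^2$, and normalize $u$ to equal $z$ when $(x,y)=v$:
\[
u=z\psi\Big(1+\sum_{\nu>0}z^\nu\psi_\nu\Big),\qquad \psi(v)=1,\quad\psi_\nu(v)=0 .
\]
The function $\psi$ has degree $-1$, so we can number the points so that $\partial_i\psi\not\equiv0$ for $2\le i\le m$. Dividing $\partial_1\log u$ by a suitable Puiseux series in $u$, we obtain
\[
\varphi=\chi\Big(1+\sum_{\nu>0}z^\nu\chi_\nu\Big),\qquad \chi(v)=1,\quad\chi_\nu(v)=0,
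\]
with $\chi$ of degree $-1$. Put
\[
\cD'=\partial_2\cdots\partial_k,\quad Q'=\partial_2\cdots\partial_m,\quad
A=\prod_{i=2}^k\partial_i\log u,\quad A_0=\prod_{i=2}^m\partial_i\log\psi .
\]
Then $A=z^{-r}A_0(1+\cdots)$. For each $\beta$, the product $\varphi u^\beta$ has the form $\partial_1(g(u))$. So Lemma \ref{L:ode} gives
\begin{equation}\label{E:twist}
\cD'(\varphi u^\beta)=\varphi u^\beta A\sum_{\nu\ge0}E_\nu(\beta)u^\nu,
\end{equation}
where the $E_\nu$ are polynomials with constant coefficients. By \eqref{E:lead}, $E_0(\beta)=(\beta)_rP(\beta)$, where $P$ is monic of degree $m-1$ and
\begin{equation}\label{E:ind}
Q'(\chi\psi^\beta)=P(\beta)\,\chi\psi^\beta A_0 .
\end{equation}

\emph{The roots of $P$ are integers.} Suppose that $\beta\notin\Z$ is a root.

If $\partial_1\psi\not\equiv0$, then $\chi$ is a constant multiple of $\partial_1\log\psi$. By \eqref{E:ind}, $Q$ kills the $m$ functions $\psi^\lambda(\log\psi)^j$ attached to the roots of $\lambda P(\lambda)$, counted with multiplicity. Each of them is thus a sum of functions of the $h_i$. This gives $m-1\ge2$ independent relations between $[d\psi]$ and the parallel web $[dh_1\cdots dh_m]$, one of which is $\psi^\beta=\sum c_ih_i^{-\beta}$. By Theorem \ref{T:cont} each $c_i\,d(h_i^{-\beta})$ is meromorphic on $\C^2$, which is absurd.

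If $\partial_1\psi\equiv0$, then $\psi$ and $A_0$ are constant multiples of $h_1^{-1}$ and $h_1^{1-m}$. We have $\chi\psi^\beta=\sum_{i\ge2}c_ih_i^\mu$ with $\mu=-1-\beta$, and we may assume $c_2\ne0$. Continue \eqref{E:ind}, written for $\beta+1$, to a general point of $\{h_2=0\}$. There $\chi\psi^{\beta+1}$ is $c_2\psi h_2^\mu$ plus a holomorphic function. As $\partial_2\psi\ne0$, the left side has a non-zero term in $h_2^{\mu-m+2}$. The non-integral exponents on the right side all lie in $\mu+\mathbb N$. This contradicts $m\ge3$.

\emph{The exponents in $u$ and $\varphi$ are integers.} Otherwise let $\alpha$ be the least non-integral $\nu$ with $(\psi_\nu,\chi_\nu)\ne(0,0)$. By \eqref{E:twist}, $E_\nu=0$ for non-integral $\nu<\alpha$. Let $a$ be the coefficient of $z^\alpha$ in $z^rA/A_0$; it vanishes if $\psi_\alpha$ does. The coefficients of $z^{\beta-r+\alpha}$ in \eqref{E:twist} give
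\[
(\beta+\alpha)_r\,Q'\big(\chi\psi^\beta(\beta\psi_\alpha+\chi_\alpha)\big)
=\chi\psi^\beta A_0\big[E_0(\beta)(\beta\psi_\alpha+\chi_\alpha+a)+E_\alpha(\beta)\psi^\alpha\big].
\]
Since $r\ge2$, the left side vanishes for $\beta=-\alpha$ and for $\beta=1-\alpha$. These are not roots of $E_0$. So $\beta\psi_\alpha+\chi_\alpha+a\in\C\psi^\alpha$ for both values. Subtracting, $\psi_\alpha\in\C\psi^\alpha$, and evaluation at $v$ gives $\psi_\alpha=0$. Then $a=0$ and $\chi_\alpha\in\C\psi^\alpha$, so $\chi_\alpha=0$ as well. This contradiction ends the proof.
\end{proof}

\section{Non-aligned points}\label{S:global}

\begin{prop}\label{P:global}
If $\cP$ is not aligned, then $\F$ extends to a foliation of $\PP^2$.
\end{prop}

Call a line \emph{heavy} if it contains more than half of the points of $\cP$, and let $U$ be the complement of the heavy lines. By Proposition \ref{P:cross} and Levi's theorem, $\F$ continues meromorphically along all paths in $U$. If there is no heavy line, Proposition \ref{P:global} follows.

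Otherwise, let $\ell$ be a heavy line, with $m\ge3$ points. If there is a second one $\ell'$, then counting shows that $k=2m-1\ge5$, that $\cP\subset\ell\cup\ell'$, and that $\ell\cap\ell'$ is a point $o$ of $\cP$. There is no third one. When $\ell$ is the only heavy line, conditions involving $o$ are to be ignored.

\subsection{Monodromy}

\begin{lemma}\label{L:two}
The foliation $\F$ is single-valued on $U$ if there is one heavy line, and at most two-valued if there are two.
\end{lemma}
\begin{proof}
In the first case $U=\C^2$. In the second, $\Delta$ coincides with $\ell\cup\ell'$ near $o$. Let $\gamma,\gamma'$ be commuting loops around $\ell,\ell'$ near $o$. They give a generator of $\pi_1(U)=\Z$ and its inverse. The loop $\gamma$ fixes $\omega_j$ for $p_j\notin\ell$, and $\gamma'$ fixes $\omega_j$ for $p_j\notin\ell'$. Hence
\[
(\theta+\gamma\gamma'\theta)-\gamma\theta-\gamma'\theta=(\gamma-1)(\gamma'-1)\omega_o .
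\]
If $\gamma^2\F\ne\F$, this provides $n\ge4$ independent relations of the $4$-web $\F\boxtimes\gamma\F\boxtimes\gamma^{-1}\F\boxtimes\cL_o$. That contradicts Bol's bound.
\end{proof}

\subsection{Tangencies near a heavy line}
Let $T_i\subset U$ be the union, over the branches of $\F$, of the curves of tangency with $\cL_i$ which are not contained in $\Delta$. By Lemma \ref{L:two} it is a closed analytic curve in $U$. By Lemma \ref{L:tang} it consists of lines through $p_i$ and of leaves of $\widehat\cL_i$. The lines can accumulate only on a heavy line. Call $i$ \emph{good} if the closure of $T_i$ in $\PP^2$ meets $\ell$ in a countable set.

\begin{lemma}\label{L:leaves}
If $p_i\in\ell\setminus\{o\}$ and $T_i$ contains only finitely many lines through $p_i$, then $i$ is good. If $p_i\notin\ell$ and $\ell$ is not a leaf of $\widehat\cL_i$, then $i$ is good.
\end{lemma}
\begin{proof}
Use the coordinates of \eqref{E:ric}. Near a line $\{x=x_0\}$ of $\Delta$ through $p_i$, the leaves of $\widehat\cL_i$ are
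\begin{equation}\label{E:leaf}
y=y_0(x)+c\,(x-x_0)^\rho w(x),\qquad c\in\C .
\end{equation}
Here $y_0$ and $w$ are holomorphic, $w(x_0)\ne0$, and $(k-1)\rho$ is the number of other points of $\cP$ on that line. So $0<\rho<1$. The constants $c$ attached to two such lines are related by an affine map.

Since $p_i\ne o$, some line of $\Delta$ through $p_i$ is not heavy. If the constants $c$ of the leaves in $T_i$ were unbounded, these leaves would accumulate at every point of that line, by \eqref{E:leaf}. As $T_i$ is analytic in $U$, the constants are bounded.

If $p_i\in\ell$, apply \eqref{E:leaf} at $\ell$. The leaves in $T_i$ approach $\ell$ only at $(x_0,y_0(x_0))$ and possibly $p_i$. This proves the first assertion.

If $p_i\notin\ell$, an accumulation point of the constants gives a leaf which misses $U$. This leaf can only be $\ell$, because $\ell'$ passes through $p_i$. So under the second hypothesis there are finitely many constants. The leaves in $T_i$ are then finite-valued with moderate growth, hence algebraic, and finite in number. The lines of $T_i$ through $p_i$ can accumulate only on $\ell'$, so $i$ is good.
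\end{proof}

\begin{lemma}\label{L:three}
At least three indices are good.
\end{lemma}
\begin{proof}
Suppose first that, for every $p_i\in\ell\setminus\{o\}$, the curve $T_i$ contains finitely many lines through $p_i$. These indices are good. There are at least three of them, unless there are two heavy lines and $m=3$. In that case take $p_j\in\ell'\setminus\{o\}$. By \eqref{E:ric}, a line which is a leaf of $\widehat\cL_j$ meets $\ell'$ at the barycenter of $o$ and the remaining point of $\cP\cap\ell'$. This barycenter is not $o$, so $\ell$ is not a leaf, and $j$ is good too.

Suppose now that $p_1\in\ell\setminus\{o\}$ and that $T_1$ contains infinitely many lines $L_\nu$ through $p_1$. They converge to $\ell$. Each is invariant by every branch of $\F$, because $\pi_1(L_\nu\cap U)\to\pi_1(U)$ is onto. We show that every index other than those of $p_1$ and $o$ is good, which gives at least three.

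Since $\cP$ is not aligned, some cross-ratio of four of the pencils is non-constant on $M$. By Lemma \ref{L:sing}, the non-radial singular points of all branches over $M$ therefore lie on an algebraic curve $\Sigma$, which we take to contain $\Delta$. Let $C\not\subset\Sigma$ be an irreducible algebraic curve in $T_i$, $i\ne1$, which is not a line through $p_1$. For large $\nu$, it meets $L_\nu$ at a point $s_\nu\notin\Sigma$. Some branch of $\F$ is tangent there to both $\cL_1$ and $\cL_i$, so $s_\nu$ is a radial singular point. By Lemmas \ref{L:tang} and \ref{L:sing}, $C$ is a line through $p_i$, and $\overline{p_js_\nu}\subset T_j$ for all $j$.

Let $p_i\notin\ell$. By Lemma \ref{L:leaves} we may assume that $\ell$ is a leaf of $\widehat\cL_i$. By \eqref{E:ric}, the other leaves differ from $\ell$ by $c\prod_j(x-x_j)^{1/(k-1)}$, so they are algebraic curves and not lines. By the previous paragraph, those in $T_i$ lie in $\Sigma$. So they are finite in number and $i$ is good.

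Let $p_i\in\ell\setminus\{p_1,o\}$. Suppose that $T_i$ contains a line $C\not\subset\Sigma$ through $p_i$, and choose $p_j\notin\ell$. The points $s_\nu$ tend to $p_i$. So the distinct lines $\overline{p_js_\nu}$ of $T_j$ tend to $\overline{p_jp_i}$, which is not heavy. This is impossible. Hence $T_i$ contains finitely many lines through $p_i$, and $i$ is good by Lemma \ref{L:leaves}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:global}]
Choose three good indices, and a small bidisc $N$ centred at a general point of $\ell$ which misses the three curves $T_i$. Consider the cross-ratio of $\F$ with the three pencils. It is a holomorphic map to $\PP^1\setminus\{0,1,\infty\}$, defined on a covering of $N\setminus\ell$ of degree at most two. By the big Picard theorem in several variables \cite[Chapter 6]{Kob}, it extends meromorphically over $\ell$.

With one heavy line the covering is trivial, so $\F$ crosses $\ell$. With two, $\F$ is finitely ramified and $r=m-1\ge2$, so it crosses $\ell$ by Lemma \ref{L:ram}. The same holds for $\ell'$. Thus the slope of $\F$ is single-valued on $U$ and extends across a point of each heavy line. By the Thullen--Levi theorem it is meromorphic on $\PP^2$.
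\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
If $\cP$ is not aligned, Proposition \ref{P:global} and (P) apply. If $\cP$ is aligned, use Proposition \ref{P:aligned}. A homogeneous foliation of $\C^2$ extends to $\PP^2$, and (P) applies. A foliation invariant under a lattice descends to a torus together with the pencils, and (T) applies. The remaining webs are those of \eqref{E:trig}. Conversely, all the listed webs are exceptional by \cite{PP,PT}. \qed

\section{Exceptional webs attached to quartics}\label{S:Hesse}

\begin{proof}[Proof of Theorem \ref{T:Hesse}]
Let $\xi=e^{2\pi i/3}$. The Hesse pencil contains the four triangles $xyz=0$ and $H_j=0$, where $H_j=x^3+y^3+z^3-3\xi^jxyz$ and $j=0,1,2$. Their twelve sides correspond, in the dual plane, to the three coordinate points and the nine points $(1:\xi^\alpha:\xi^\beta)$. These are exactly the base points of the net. The general member is smooth at each of them, hence everywhere by Bertini's theorem.

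Let $C$ be a smooth member. Let $\eta_j$ be a differential on $C$ whose only poles are simple, with residue $1$ at the three sides of $H_j$ and residue $-1$ at the three sides of $xyz$. A general $s\in\C^3$ is a linear form on the dual plane, with four zeros $t_1(s),\dots,t_4(s)$ on $C$. The $t_i$ are first integrals of $\W_C$. For a tangent vector $\dot s$, the residue theorem applied to $(\dot s/s)\,\eta_j$ gives Abel's identity
\[
\sum_{i=1}^4t_i^*\eta_j=d\log\frac{H_j}{xyz}\qquad(j=0,1,2).
\]
The right sides are linearly independent and vanish on the leaves of $\cH$. With the three relations of $\W_C$, this gives rank $6$, the maximum for a $5$-web.

An equivalence between two algebraic $4$-webs is projective, see \cite{BB} and the proof of \cite[Proposition 2.1]{PP}. Since $\cH$ is not linear, $\W_C\boxtimes\cH$ is therefore exceptional.

Finally, suppose that a germ of web is equivalent to germs of $\W_C\boxtimes\cH$ and $\W_{C'}\boxtimes\cH$, with the same one of its five foliations sent to $\cH$. The resulting map from $\W_C$ to $\W_{C'}$ is projective and preserves the Hesse pencil. Such maps form a finite group, so only finitely many $C'$ can occur.
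\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} W. Blaschke and G. Bol, \emph{Geometrie der Gewebe}, Springer, 1938.

\bibitem{FP} G. Fazoli and J. V. Pereira, \emph{Abelian relations are Liouvillian}, arXiv:2609.21007.

\bibitem{Kob} S. Kobayashi, \emph{Hyperbolic Complex Spaces}, Springer, 1998.

\bibitem{MPP} D. Mar\'in, J. V. Pereira and L. Pirio, \emph{On planar webs with infinitesimal automorphisms}, in Inspired by S. S. Chern, World Scientific, 2006; arXiv:math/0605066.

\bibitem{Nev} R. Nevanlinna, \emph{Einige Eindeutigkeitss\"atze in der Theorie der meromorphen Funktionen}, Acta Math. 48 (1926), 367--391.

\bibitem{PPR} D. Pavlov, G. Pogudin and Yu. P. Razmyslov, \emph{From algebra to analysis: new proofs of theorems by Ritt and Seidenberg}, arXiv:2107.03012.

\bibitem{PP} J. V. Pereira and L. Pirio, \emph{The classification of exceptional CDQL webs on compact complex surfaces}, Int. Math. Res. Not. (2010); arXiv:0806.3290. Statements are numbered as in the arXiv version.

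\bibitem{Inv} J. V. Pereira and L. Pirio, \emph{An Invitation to Web Geometry}, Springer, 2015; arXiv:1107.0595.

\bibitem{PT} L. Pirio and J.-M. Tr\'epreau, \emph{Tissus plans exceptionnels et fonctions th\^eta}, Ann. Inst. Fourier 55 (2005), 2209--2237; see also arXiv:math/0407268.

\bibitem{Siu} Y.-T. Siu, \emph{Techniques of Extension of Analytic Objects}, Marcel Dekker, 1974.

\end{thebibliography}

\end{document}
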